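\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\e}{\mathsf e}
\newcommand{\s}{\mathsf s}
\newcommand{\uS}{\underline S}
\newcommand{\ue}{\underline\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\textbf{From modular functors to topological recursion\\[3pt] by a residue formula}}
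\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12pt}

\begin{center}\textbf{Abstract}\end{center}

Andersen, Borot and Orantin attach to a topological modular functor a family of vector bundles over $\Mb_{g,n}$. They show that the Chern characters form a semi-simple cohomological field theory, whose intersection numbers with $\psi$-classes obey the topological recursion. We give a short proof that uses neither the Givental--Teleman classification nor the identification of Givental's formula with the topological recursion. One application of Stokes' theorem gives a linear differential equation for the Chern character. One commutator then carries the Witten--Kontsevich constraints along this equation, and the resulting constraints are the topological recursion.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Background}

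A modular functor assigns a vector space to each surface with labeled points, in a way that is compatible with cutting along curves. We use the topological form of this notion, due to Walker \cite{Walker}. The best known examples come from Wess--Zumino--Witten models, where the spaces are the fibers of the Verlinde bundles over $\Mb_{g,n}$ \cite{TUY}. Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} computed the Chern characters of these bundles by viewing them as a semi-simple cohomological field theory (CohFT). The computation was extended to a class of vertex algebras in \cite{DGT}.

Andersen, Borot and Orantin \cite{ABO} treated an arbitrary modular functor. For each choice of logarithms of the central and Dehn twist eigenvalues, they obtain bundles over $\Mb_{g,n}$, a semi-simple CohFT with an explicit $R$-matrix, and a local spectral curve on which the topological recursion of \cite{EO} computes the correlation functions.

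Their argument passes through two general theorems. The first is Teleman's classification \cite{Teleman}, which rests on the Madsen--Weiss theorem \cite{MW}. It supplies the boundary terms of the Chern character, as it does in \cite{MOPPZ,DGT}. The second is the identification of Givental's formula \cite{Givental} with the topological recursion, proved in \cite{DOSS} by matching two sums over graphs. This second step can also be done by conjugating Virasoro constraints with Givental's operator: see Milanov \cite{Milanov}, Alexandrov \cite{Alexandrov}, and recently Xiong and Zhou \cite{XZ}. To apply these results to a given CohFT, one must first bring it into Givental's form, which is again the role of Teleman's theorem.

There is an older way to compute Chern classes, from the residues of a logarithmic connection \cite{Ohtsuki}, \cite[Appendix B]{EV}. Fakhruddin \cite{Fakhruddin} used it for the Verlinde bundles in genus $0$. He noted that it should apply in higher genus, where the connection is only projectively flat, but did not carry this out.

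\subsection*{Contribution of the article}

We prove the two main results of \cite{ABO} for every modular functor, without assuming duality or unitarity. The first is the construction of the bundles (Theorem~\ref{th:bundle}), of the CohFT (Theorem~\ref{th:cohft}) and of its $R$-matrix (Proposition~\ref{pr:R}). The second is the topological recursion, including the free energies (Theorem~\ref{th:TR}).

The simplification comes from not computing the Chern character $\Ch_t=\sum_k t^k\mathrm{ch}_k$ in closed form. Its derivative in $t$ is enough. The bundles come with a logarithmic connection, whose residue along a boundary divisor is the conformal weight of the label carried by the node. Stokes' theorem therefore expresses $\partial_t\Ch_t$ through the Chern characters on the boundary divisors (Proposition~\ref{pr:flow}), and no deeper stratum appears. On generating series this reads $\partial_tZ=WZ$, for a simple operator $W$ independent of $t$. Commuting $W$ with the Virasoro constraints takes a few lines, and produces the hyperbolic functions of the spectral curve. Stable graphs appear only in the statement of the $R$-matrix formula, which is not used afterwards.

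Apart from standard facts about $\Mb_{g,n}$, we quote two theorems. One is Verlinde's diagonalization of the fusion rules, which is needed to write down the spectral curve. The other is the Witten--Kontsevich theorem, which is the special case of the result for the trivial modular functor. Both are inputs of \cite{ABO} as well.

The techniques have precedents. The extension to the boundary is Deligne's \cite{Deligne}, and the description of modular functors by connections with regular singularities is developed in \cite[Chapter 6]{BK}. The residue argument follows \cite{Ohtsuki,EV,Fakhruddin}. The passage from a boundary formula to a differential operator is modeled on the treatment of Hodge integrals in \cite{FP}, and the commutator is an infinitesimal case of the conjugation in \cite{Givental,Milanov}. What appears to be new is that the equation in $t$ can be obtained directly, in all genera, and that it replaces both general theorems.

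A few formulas of \cite{ABO} need adjusting, notably the basis of $1$-forms in the second main result. The adjustments are explained in Section~\ref{sec:compare}.

\section{Vector bundles attached to a modular functor}

We recall the axioms and match the central extension with the Hodge bundle. We then define the bundles by explicit frames, first over smooth curves and then at the boundary. Throughout, $2g-2+n>0$. We write $\mathcal L_i$ for the cotangent line at the $i$-th point and $\mathcal L_D$ for the determinant of the Hodge bundle, with first Chern classes $\psi_i$ and $\varLambda_1$.

\subsection{The axioms and their first consequences}

A \emph{marked surface} is a closed oriented surface $\Sigma$ with finitely many marked points, a tangent ray at each of them, and a Lagrangian $L\subset H_1(\Sigma,\mathbb Z)$ which splits over the connected components. A morphism is a pair $(f,s)$, where $s\in\mathbb Z$ and $f$ is an isotopy class of orientation preserving diffeomorphisms respecting points and rays. Composition is
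\begin{equation}\label{eq:comp}
(f_2,s_2)(f_1,s_1)=\big(f_2f_1,\;s_1+s_2-\sigma((f_2f_1)_*L_1,f_{2*}L_2,L_3)\big).
\end{equation}
Here $\sigma$ is Wall's invariant of triples of real Lagrangians \cite{Wall}. It is an alternating cocycle, additive under orthogonal sums. We fix its sign by asking that $\sigma=1$ on three distinct lines of an oriented plane taken in counterclockwise order. The other sign gives an isomorphic category, via $s\mapsto-s$.

To \emph{glue} at two marked points, one blows them up and identifies the two circles so that the rays match. The glued Lagrangian is spanned by the seam and by lifts of the old Lagrangian.

Let $\Lambda$ be a finite set with an involution $\dagger$ and an element $1=1^\dagger$. A \emph{modular functor} $\V$ is a functor from marked surfaces, with points labeled by $\Lambda$, to finite dimensional complex vector spaces, subject to the following axioms.
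\begin{itemize}
\item[\textbf{MF1}] Disjoint unions go to tensor products, associatively.
\item[\textbf{MF2}] If $\Sigma$ is glued from $\tilde\Sigma$, then $\V_{\vec\lambda}(\Sigma)\cong\bigoplus_{\mu\in\Lambda}\V_{\vec\lambda,\mu,\mu^\dagger}(\tilde\Sigma)$. These isomorphisms are associative, independent of the choice of glueing map, and compatible with disjoint unions and with the glueing of morphisms.
\item[\textbf{MF3--5}] The empty surface has dimension $1$, the sphere with one label $\lambda$ has dimension $\delta_{\lambda1}$, and the sphere with two labels $\lambda,\mu$ has dimension $\delta_{\lambda\mu^\dagger}$.
\end{itemize}
In a family of marked surfaces with locally constant $L$, a path determines an isotopy class $f$. The maps $\V(f,0)$ make the spaces into a local system. The words \emph{flat} and \emph{transport} refer to this local system.

\begin{lemma}\label{le:scalars}
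\begin{itemize}
\item[$(i)$] The morphism $(\id,1)$ acts on all the spaces by the same scalar $\tilde c$.
\item[$(ii)$] Transport along one clockwise turn of the ray at a point labeled $\lambda$ is a scalar $\tilde r_\lambda$ depending only on $\lambda$. One has $\tilde r_{\lambda^\dagger}=\tilde r_\lambda$ and $\tilde r_1=1$.
\item[$(iii)$] A point labeled $1$ can be erased, compatibly with morphisms and glueings.
\item[$(iv)$] The decomposition in \textbf{MF2} depends only on the isotopy class of the seam, up to the exchange of $\mu$ and $\mu^\dagger$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, write $(\id_\Sigma,1)=(\id_\Sigma,0)\sqcup(\id_\emptyset,1)$. For $(ii)$, the transport is a Dehn twist around the point. It is supported in a twice-marked sphere glued in at this point, and the space of that sphere is a line. The twists around the two points of the sphere are isotopic, and the twist of a once-marked sphere is trivial. For $(iii)$, glue in a once-marked sphere. For $(iv)$, cut along two parallel copies of the seam. By associativity this refines both decompositions, and by \textbf{MF5} the labels on the two copies determine each other.
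\end{proof}

We fix complex numbers $c$ and $r_\lambda$ such that
\begin{equation}\label{eq:logs}
\tilde c=e^{\ii\pi c/4},\qquad \tilde r_\lambda=e^{2\ii\pi r_\lambda},\qquad r_{\lambda^\dagger}=r_\lambda,\qquad r_1=0 .
\end{equation}
For a seam $\gamma$, let $A_\gamma$ be the endomorphism of $\V_{\vec\lambda}(\Sigma)$ equal to $r_\mu$ on the summand $\mu$ of \textbf{MF2}. It depends only on the unoriented isotopy class of $\gamma$. By associativity, the endomorphisms attached to simultaneous glueings commute.

\subsection{The central extension and the Hodge bundle}

Let $C$ be a compact Riemann surface. For a Lagrangian $L$, let $u_L\in\det H^0(C,K_C)$ be the wedge product of the holomorphic forms dual to an integral basis of $L$. It is defined up to sign.

Given two Lagrangians, choose a real symplectic basis in which
$$
L=\langle a_1,\dots,a_g\rangle,\qquad L'=\langle b_1,\dots,b_k,a_{k+1},\dots,a_g\rangle .
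$$
Let $\Pi$ be the upper left $k\times k$ block of the period matrix. It is symmetric with positive imaginary part, and another choice of basis changes it by a real congruence. Put $\vartheta(L,L')=\arg\det(\Pi/\ii)$, using the continuous determination which vanishes on purely imaginary matrices. Since $u_L/u_{L'}$ is a real constant times $\det\Pi$, the function
$$
\ell(L,L')=\log|u_L/u_{L'}|+\ii\,\vartheta(L,L')
$$
is holomorphic in families, and $\dd\ell(L,L')=\dd\log(u_L/u_{L'})$. The next identity is a classical description of the Maslov index, see \cite{CLM}. We prove it in order to fix the constant.

\begin{lemma}\label{le:maslov}
We have $\ell(L_1,L_2)+\ell(L_2,L_3)-\ell(L_1,L_3)=-\frac{\ii\pi}{2}\,\sigma(L_1,L_2,L_3)$.
\end{lemma}

\begin{proof}
The real parts cancel. The imaginary part of the left side makes sense for real Lagrangians, and for any complex structure in the Siegel half-space. It lies in $\frac\pi2\mathbb Z$, because the three determinants combine into a real number. Hence it does not depend on the complex structure.

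Both sides are cocycles. Inserting a fourth Lagrangian transverse to the given ones, we may assume that $L_3$ is transverse to $L_1$ and $L_2$. Then $L_2$ is the graph of a symmetric map $L_1\to L_3$. Diagonalizing this map splits the triple into an orthogonal sum of triples of lines in planes. For a complex structure respecting the splitting, both sides are additive.

In a plane, $\vartheta(L,L)=0$, and $\vartheta(L,L')=\theta-\frac\pi2$ when the angle from $L$ to $L'$ is $\theta\in(0,\pi)$. For three distinct lines, $\theta_{12}+\theta_{23}-\theta_{13}$ is $0$ in counterclockwise order and $\pi$ in clockwise order. This gives the formula. If two lines coincide, both sides vanish.
\end{proof}

\subsection{The bundles over smooth curves}

A \emph{framing} $(v,L)$ of a smooth pointed curve $C$ consists of a Lagrangian and of a non-zero tangent vector $v_i$ at each marked point. We define a vector space $\Z_{\vec\lambda}|_C$ by identifying with one another the spaces $\V_{\vec\lambda}(C,v,L)$ of all framings. Writing $[m]_{v,L}$ for the class of a vector $m$, the identifications are
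\begin{align}
[m]_{v,L}&=e^{r_{\lambda_i}\alpha}\,[m']_{v',L},\label{eq:v}\\
[m]_{v,L}&=e^{-c\,\ell(L,L')/2}\,[\V(\id,0)m]_{v,L'}.\label{eq:L}
\end{align}
In \eqref{eq:v}, $v'$ is obtained by replacing $v_i$ with $e^\alpha v_i$, and $m'$ is the transport of $m$ along $e^{s\alpha}v_i$, $0\le s\le1$.

These rules are consistent. By Lemma~\ref{le:scalars}$(ii)$, the first depends only on $e^\alpha$. The second is transitive, because the factor $\tilde c^{-\sigma}$ from \eqref{eq:comp} cancels the factor $e^{\ii\pi c\sigma/4}$ from Lemma~\ref{le:maslov}. The two rules commute by functoriality.

Taking $v$ holomorphic and $m$ flat gives local frames with holomorphic transition functions. We thus obtain a holomorphic orbifold bundle $\Z_{\vec\lambda}$ over $\mathcal M_{g,n}$. The symbol $[m]_{v,L}$ transforms like $m\otimes u_L^{-c/2}\otimes\bigotimes_iv_i^{-r_{\lambda_i}}$, so this is the twist of $\V_{\vec\lambda}$ by $\mathcal L_D^{-c/2}\otimes\bigotimes_i\mathcal L_i^{r_{\lambda_i}}$ considered in \cite{ABO}. For a disconnected curve, \textbf{MF1} gives the tensor product over the components.

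\subsection{Extension to stable curves}

We use the standard local description of the boundary \cite[Chapters X and XI]{ACG}. A stable curve $C_0$ has a polydisc chart $U$ in which the boundary is $\prod_eq_e=0$, with one coordinate $q_e$ for each node $e$. The normal line to $\{q_e=0\}$ is the tensor product of the tangent lines to the two branches of the node. The family of smooth curves extends to a locally trivial family of surfaces over the real oriented blow-up of $U$ along the boundary. A boundary point of this blow-up is a nodal curve together with the ray of some $v'\otimes v''$ at each node. The surface over it is the normalization glued at the pairs $(v',v'')$. The seams are the vanishing cycles $\gamma_e$, and we put $A_e=A_{\gamma_e}$.

Choose nowhere vanishing tangent vectors $v_i$ over $U$, and a Lagrangian $L$ glued from the normalization of $C_0$. It contains the $\gamma_e$, so it is fixed pointwise by the monodromy. Its cycles can be kept away from the nodes, so their periods are holomorphic on $U$. On a nodal curve, a section of the dualizing sheaf with zero periods on $L$ has no residues, and then vanishes. Hence $u_L$ generates $\mathcal L_D$ on all of $U$.

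Let $L'$ be a second such Lagrangian. The matrix $\Pi$ involves only forms with zero periods on $L\cap L'$, hence with no residues. On a nodal curve it therefore becomes the matrix $\Pi$ of the normalization. So $\ell(L,L')$ extends holomorphically to $U$, and
\begin{equation}\label{eq:ellres}
\ell(L,L')|_{q_e=0}=\ell(\tilde L,\tilde L'),
\end{equation}
where $\tilde L,\tilde L'$ are the corresponding Lagrangians of the curve normalized at $e$.

On the boundary of the blow-up, a counterclockwise loop around $q_e=0$ turns $v'$ once counterclockwise. By \textbf{MF2} and Lemma~\ref{le:scalars}$(ii)$, its monodromy is $e^{-2\ii\pi A_e}$. So for each multivalued flat section $m$, the section
\begin{equation}\label{eq:frame}
\s(m)=\Big[\prod_eq_e^{A_e}\,m\Big]_{v,L}
\end{equation}
of $\Z_{\vec\lambda}$ is single-valued on the complement of the boundary in $U$.

Let $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ be the forgetful map. Let $\iota$ be the glueing map to $\Mb_{g,n}$ from the disjoint union of $\Mb_{g-1,n+2}$ and of the products $\Mb_{g_1,|I_1|+1}\times\Mb_{g_2,|I_2|+1}$, taken over all ordered stable splittings. It is a double cover of the normalization of the boundary. On a product, $\Z_{\vec\lambda,\mu,\mu^\dagger}$ means the exterior tensor product of the bundles of the two factors.

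\begin{theorem}\label{th:bundle}
The sections \eqref{eq:frame}, with $m$ running over a basis, are local frames for an extension of $\Z_{\vec\lambda}$ to a holomorphic orbifold bundle over $\Mb_{g,n}$. It satisfies
$$
\iota^*\Z_{\vec\lambda}\cong\bigoplus_{\mu\in\Lambda}\Z_{\vec\lambda,\mu,\mu^\dagger},\qquad\qquad \pi^*\Z_{\vec\lambda}\cong\Z_{\vec\lambda,1}.
$$
In the first isomorphism, the endomorphism $A_e$ of the glued node acts on the summand $\mu$ by $r_\mu$.
\end{theorem}

\begin{proof}
\emph{Extension.} Multiplying $q_e$ by a unit $e^\alpha$ changes the frame by $e^{\alpha A_e}$. Changing $v_i$ or $L$ changes it by the scalars in \eqref{eq:v} and \eqref{eq:L}; here $\V(\id,0)$ commutes with the $A_e$ because it is a glued morphism. All these factors are holomorphic and invertible on $U$. On a smaller chart, centered at a curve with fewer nodes, the superfluous $q_e$ are units. Thus the sheaf spanned by the frames is independent of all choices. It is therefore invariant under automorphisms, and the local extensions patch together.

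\emph{Glueing.} Fix a node $e$. Along $\{q_e=0\}$, choose tangent vectors to its two branches with $\dd q_e(v'\otimes v'')=1$. Let $m$ belong to the summand $\mu$ for $\gamma_e$. Restrict $m$ to the locus $q_e=0$, $\arg q_e=0$ of the blow-up. By \textbf{MF2} this gives a flat section $\tilde m$ for the curve normalized at $e$, with framing $(v,v',v'',\tilde L)$ and labels $(\vec\lambda,\mu,\mu^\dagger)$. We send $\s(m)|_{q_e=0}$ to $\s(\tilde m)$. By associativity this takes a frame to a frame. It remains to see that the map does not depend on the choices.
\begin{itemize}
\item Replace $(q_e,v')$ by $(e^\alpha q_e,e^{-\alpha}v')$. Then $\s(m)$ is multiplied by $e^{r_\mu\alpha}$. The section $\tilde m$ is replaced by its transport along $e^{-s\alpha}v'$, so $\s(\tilde m)$ is multiplied by the same factor, by \eqref{eq:v}.
\item Replace $(v',v'')$ by $(e^\alpha v',e^{-\alpha}v'')$. The glued surface does not move, so $\tilde m$ is replaced by its transport. The two factors in \eqref{eq:v} cancel, since $r_\mu=r_{\mu^\dagger}$.
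\item A change of the $v_i$, of the other $q$'s, or of $L$ has the same effect on both sides. For $L$, this is \eqref{eq:ellres}.
\end{itemize}

\emph{Forgetting a point.} Over $\mathcal M_{g,n+1}$, the isomorphism is given by Lemma~\ref{le:scalars}$(iii)$ and $r_1=0$. By Hartogs' theorem, it suffices to match the frames at the generic point of each boundary divisor. Where $\pi$ contracts no component, both frames use the same $q$ and the same $A$. The remaining divisors have a rational tail carrying the points $i$ and $n+1$. There $A$ is the scalar $r_{\lambda_i}$, by \textbf{MF5}. If $v_i$ generates the tangent line downstairs, then $v_i'=qv_i$ generates it upstairs. By \eqref{eq:v}, the frame $[q^{r_{\lambda_i}}m']_{v',L}$ upstairs equals the frame $[m]_{v,L}$ downstairs.
\end{proof}

\section{The cohomological field theory}

The axioms of a CohFT follow at once from Theorem~\ref{th:bundle}. We then derive the differential equation on which the rest of the article is based.

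\subsection{The Frobenius algebra and the CohFT axioms}

Let $D_{g,\vec\lambda}$ be the rank of $\Z_{\vec\lambda}$ in genus $g$. Let $\A=\bigoplus_\lambda\mathbb Ce_\lambda$, with pairing and product
$$
b(e_\lambda,e_\mu)=\delta_{\lambda\mu^\dagger},\qquad b(e_\lambda\times e_\mu,e_\nu)=D_{0,(\lambda,\mu,\nu)} .
$$
By the axioms, $\A$ is a commutative Frobenius algebra with unit $e_1$.

Cutting a torus along each curve of a standard basis gives two bases of its vector space. Identify the first with $(e_\lambda)$; the matrix expressing the second in terms of the first is the $S$-matrix. \emph{Verlinde's theorem} states that the second basis diagonalizes the multiplication by every $e_\lambda$ (see \cite{Verlinde,MS}, and \cite{AU} for Walker's axioms). So $\A$ is semi-simple, and the vectors of this basis are multiples of the primitive idempotents. Rescale them to an orthonormal basis $\ue_\tau=\sum_\mu\uS_{\tau\mu}e_\mu$. The idempotents add up to $e_1$, so they are the vectors $(\uS^{-1})_{1\tau}\,\ue_\tau$. In particular $(\uS^{-1})_{1\tau}\neq0$.

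A CohFT on $(\A,b,e_1)$ is a family of $\mathfrak S_n$-equivariant linear maps $\Omega_{g,n}:\A^{\otimes n}\to H^\bullet(\Mb_{g,n},\mathbb C)$ with three properties. Pulling back by $\iota$ inserts $\sum_\mu e_\mu\otimes e_{\mu^\dagger}$ at the node. Pulling back by $\pi$ inserts $e_1$. Finally, $\Omega_{0,3}(\cdot,\cdot,e_1)=b$.

\begin{theorem}\label{th:cohft}
For every $t\in\mathbb C$ and every choice \eqref{eq:logs}, the classes $\Omega_{g,n}(e_{\lambda_1}\otimes\cdots\otimes e_{\lambda_n})=\Ch_t(\Z_{\vec\lambda})$ form a semi-simple CohFT with Frobenius algebra $\A$.
\end{theorem}

\begin{proof}
The construction does not use the order of the points, which gives the equivariance. The two pull-back properties follow from Theorem~\ref{th:bundle}, as $\Ch_t$ is additive and multiplicative. Since $\Mb_{0,3}$ is a point, $\Omega_{0,3}$ is the rank, and it gives the pairing and product of $\A$.
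\end{proof}

At $t=0$, cutting the surface into $2g-2+n$ pairs of pants gives the Verlinde formula
\begin{equation}\label{eq:verlinde}
\Omega_{g,n}(\ue_{\tau_1}\otimes\cdots\otimes\ue_{\tau_n})\big|_{t=0}=\sum_{\tau}\big[(\uS^{-1})_{1\tau}\big]^{2-2g-n}\prod_{i=1}^n\delta_{\tau\tau_i}.
\end{equation}

\subsection{A differential equation for the Chern character}

\begin{proposition}\label{pr:flow}
In $H^\bullet(\Mb_{g,n},\mathbb C)$ we have
\begin{equation}\label{eq:flow0}
\partial_t\Ch_t(\Z_{\vec\lambda})=\Big(-\frac c2\varLambda_1+\sum_ir_{\lambda_i}\psi_i\Big)\Ch_t(\Z_{\vec\lambda})-\frac12\sum_{\mu}r_\mu\,\iota_*\Ch_t(\Z_{\vec\lambda,\mu,\mu^\dagger}).
\end{equation}
\end{proposition}

\begin{proof}
Choose smooth hermitian metrics over $\Mb_{g,n}$ on the tangent lines and on $\mathcal L_D$. For flat $m$, set
$$
\nabla[m]_{v,L}=\beta\,[m]_{v,L},\qquad \beta=-\frac c2\,\partial\log|u_L|^2-\sum_ir_{\lambda_i}\,\partial\log|v_i|^2 .
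$$
By \eqref{eq:v} and \eqref{eq:L}, this defines a connection over $\mathcal M_{g,n}$. In the frame \eqref{eq:frame} its matrix is $\beta+\sum_eA_e\,\dd q_e/q_e$, and $\beta$ is smooth on the whole chart. The form $\chi=\frac{\ii}{2\pi}\bar\partial\beta$ is globally defined and represents $-\frac c2\varLambda_1+\sum_ir_{\lambda_i}\psi_i$.

Let $\nabla'$ be the Chern connection of any hermitian metric on $\Z_{\vec\lambda}$ over $\Mb_{g,n}$, and let $\Phi$ be $\frac{\ii}{2\pi}$ times its curvature. Then $\bar\partial\Phi=0$, and $\tr e^{t\Phi}$ represents $\Ch_t(\Z_{\vec\lambda})$. The difference $\theta=\nabla-\nabla'$ is a global $(1,0)$-form with values in endomorphisms, and it is locally integrable. Stokes' theorem gives $\bar\partial(\dd q/q)=2\ii\pi\,[q=0]$ as currents. Hence $\frac{\ii}{2\pi}\bar\partial\theta=\chi-\Phi-\sum_eA_e[q_e=0]$ in each chart, and globally
\begin{equation}\label{eq:stokes}
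\frac{\ii}{2\pi}\,\bar\partial\tr(\theta\,e^{t\Phi})=\chi\tr e^{t\Phi}-\partial_t\tr e^{t\Phi}-\frac12\,\iota_*\tr(A\,e^{t\,\iota^*\Phi}).
\end{equation}
Here $A$ is the holomorphic endomorphism of $\iota^*\Z_{\vec\lambda}$ attached to the glued node.

Changing the metric on $\iota^*\Z_{\vec\lambda}$ changes its curvature by a $\bar\partial$-exact term. Since $A$ and both curvatures are $\bar\partial$-closed, the last trace changes by a $\bar\partial$-exact form. We may thus compute it with a metric for which the summands in Theorem~\ref{th:bundle} are orthogonal. It is then a closed form representing $\sum_\mu r_\mu\Ch_t(\Z_{\vec\lambda,\mu,\mu^\dagger})$.

So the difference between the two sides of \eqref{eq:flow0} is represented by a closed current which is $\bar\partial$-exact. Such a current vanishes on closed forms of pure type. These span the cohomology, by Hodge theory on the compact K\"ahler orbifold $\Mb_{g,n}$ \cite{Baily}. Poincar\'e duality concludes the proof.
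\end{proof}

As in \cite{ABO}, this yields the rationality of the central charge and of the conformal weights.

\begin{corollary}
The numbers $c$ and $r_\lambda$ are rational.
\end{corollary}

\begin{proof}
Take \eqref{eq:flow0} at $t=0$ for the bundle $\Z_{\lambda,\lambda^\dagger}$ over $\Mb_{3,2}$, whose rank is positive by \textbf{MF2}. The left side is a rational class. The classes $\varLambda_1,\psi_1,\psi_2$ and the boundary divisors form a basis of $H^2(\Mb_{3,2},\mathbb Q)$ \cite{AC}.
\end{proof}

Put
$$
H_\lambda=r_\lambda+\frac c{24},\qquad h_\lambda=2tH_\lambda,\qquad \kappa_1=\pi_*(\psi_{n+1}^2).
$$
Mumford's relation reads $12\varLambda_1=\kappa_1-\sum_i\psi_i+\frac12\iota_*1$ \cite[Chapter XIII]{ACG}. Using the projection formula, Theorem~\ref{th:bundle} and $H_1=c/24$, we can rewrite \eqref{eq:flow0} as
\begin{equation}\label{eq:flow}
\partial_t\Ch_t(\Z_{\vec\lambda})=\Big(-H_1\kappa_1+\sum_iH_{\lambda_i}\psi_i\Big)\Ch_t(\Z_{\vec\lambda})-\frac12\sum_{\mu}H_\mu\,\iota_*\Ch_t(\Z_{\vec\lambda,\mu,\mu^\dagger}).
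\end{equation}

\subsection{The $R$-matrix}

\begin{proposition}\label{pr:R}
The CohFT is obtained from its degree $0$ part by the translation $T(u)=u(1-e^{utc/24})e_1$, followed by the $R$-matrix $R(u)e_\lambda=e^{ut(r_\lambda+c/24)}e_\lambda$. Explicitly,
\begin{equation}\label{eq:graphs}
\Ch_t(\Z_{\vec\lambda})=\sum_{\Gamma}\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{\mu}\;\iota_{\Gamma*}\bigg(\prod_{v}D_v\,e^{-tH_1\kappa_1(v)}\prod_{i=1}^ne^{tH_{\lambda_i}\psi_i}\prod_{e}\frac{1-e^{tH_{\mu_e}(\psi'_e+\psi''_e)}}{\psi'_e+\psi''_e}\bigg).
\end{equation}
Here $\Gamma$ runs over stable graphs, with glueing maps $\iota_\Gamma$. The inner sum is over the labelings $(\mu_e,\mu_e^\dagger)$ of the two halves of each edge, and $D_v$ is the rank attached to the labeled vertex $v$.
\end{proposition}

\begin{proof}
Differentiate the right side of \eqref{eq:graphs} in $t$. The vertices and legs give the first term of \eqref{eq:flow}, because $\iota_\Gamma^*\kappa_1=\sum_v\kappa_1(v)$. The derivative of an edge factor is $-H_{\mu_e}e^{tH_{\mu_e}\psi'_e}e^{tH_{\mu_e}\psi''_e}$, which is $-H_{\mu_e}$ times two leg factors. So differentiating an edge cuts it. This gives the second term of \eqref{eq:flow}, where $\frac12$ accounts for the two orientations of the edge.

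At $t=0$, both sides of \eqref{eq:graphs} equal the rank. For all $(g,n)$ together, \eqref{eq:flow} determines the coefficient of $t^{k+1}$ from that of $t^k$. This proves \eqref{eq:graphs}.

The leg and edge factors are, by definition, those of the action of $R$. On a degree $0$ theory, the translation by $u(1-e^{au})e_1$ is the multiplication by $e^{-a\kappa_1}$ \cite{MZ}, which gives the vertex factors.
\end{proof}

\section{The topological recursion}

We state the result, and then deduce it from \eqref{eq:flow} and the Witten--Kontsevich theorem.

\subsection{The local spectral curve}

The curve is a disjoint union of formal discs $U_\tau$, one for each vector $\ue_\tau$. The disc $U_\tau$ has center $o_\tau$ and coordinate $\zeta$. We write $\zeta_i$ for the coordinate of a point $z_i$, and $z\mapsto-z$ for the involution $\zeta\mapsto-\zeta$. Define locally constant functions by $\e_\mu=(\uS^{-1})_{\mu\tau}$ on $U_\tau$. Since $(\ue_\tau)$ is orthonormal, $\e_{\mu^\dagger}(o_\tau)=\uS_{\tau\mu}$, and
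\begin{equation}\label{eq:orth}
\sum_\tau\e_\mu(o_\tau)\,\e_{\nu^\dagger}(o_\tau)=\delta_{\mu\nu},\qquad\qquad\sum_\mu\e_\mu(o_\tau)\,\e_{\mu^\dagger}(o_{\tau'})=\delta_{\tau\tau'} .
\end{equation}
For $d\ge-1$, introduce the even Laurent series
$$
\xi_d^\mu(\zeta)=\Big(-\frac{\dd}{\dd\zeta}\circ\frac1\zeta\Big)^{d+1}\cosh\big(h_\mu^{1/2}\zeta\big).
$$
Their coefficients are polynomials in $t$. For $d\geq0$ the leading term is $(2d+1)!!\,\zeta^{-2d-2}$, so these series are linearly independent. We have $\xi_0^\mu(\zeta)=h_\mu\,\mathcal B(h_\mu^{1/2}\zeta)$, where $\mathcal B(\zeta)=\zeta^{-2}\cosh\zeta-\zeta^{-1}\sinh\zeta$. The initial data are $\omega_{0,1}=y\,\dd x$ and $\omega_{0,2}$, with
\begin{equation}\label{eq:curve}
\begin{gathered}
x=x(o_\tau)+\frac{\zeta^2}2,\qquad y=-\e_1(z)\,\frac{\sinh(h_1^{1/2}\zeta)}{h_1^{1/2}},\\
\omega_{0,2}(z_1,z_2)=\sum_\mu\e_\mu(z_1)\,\e_{\mu^\dagger}(z_2)\,\xi_0^\mu(\zeta_1-\zeta_2)\,\dd\zeta_1\dd\zeta_2 .
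\end{gathered}
\end{equation}
With $I=\{z_2,\dots,z_n\}$, the topological recursion is
\begin{multline}\label{eq:TR}
\omega_{g,n}(z_1,I)=\sum_\tau\Res_{z\to o_\tau}\frac{\frac12\int_{-z}^z\omega_{0,2}(\cdot,z_1)}{\omega_{0,1}(z)-\omega_{0,1}(-z)}\bigg\{\omega_{g-1,n+1}(z,-z,I)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\omega_{g_1,1+|I_1|}(z,I_1)\,\omega_{g_2,1+|I_2|}(-z,I_2)\bigg\},
\end{multline}
where the prime excludes the terms containing $\omega_{0,1}$. For $g\ge2$, the free energy is
$$
F_g=\frac1{2-2g}\sum_\tau\Res_{z\to o_\tau}\Big(\int_{o_\tau}^z\omega_{0,1}\Big)\,\omega_{g,1}(z).
$$
We denote by $\omega_{g,n}^{[\vec\tau]}$ the restriction of $\omega_{g,n}$ to $U_{\tau_1}\times\cdots\times U_{\tau_n}$.

\begin{theorem}\label{th:TR}
For $n\ge1$ and $2g-2+n>0$,
\begin{equation}\label{eq:main}
\boxed{\;\sum_{\vec\tau}\prod_{i=1}^n(\uS^{-1})_{\mu_i\tau_i}\;\omega_{g,n}^{[\vec\tau]}(\zeta_1,\dots,\zeta_n)=\int_{\Mb_{g,n}}\Ch_t(\Z_{\vec\mu})\prod_{i=1}^n\Big(\sum_{d\ge0}\psi_i^d\,\xi_d^{\mu_i}(\zeta_i)\,\dd\zeta_i\Big).\;}
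\end{equation}
For $g\ge2$, we also have $F_g=\int_{\Mb_{g,0}}\Ch_t(\Z)$.
\end{theorem}

At $t=0$, the right side of \eqref{eq:main} is the Verlinde dimension $D_{g,\vec\mu}$ times the generating series of $\psi$-class intersections. The proof of the theorem occupies the next three subsections.

\subsection{Two identities}

Extend $(2k-1)!!$ to all $k\in\mathbb Z$ by the rule $(2k+1)!!=(2k+1)(2k-1)!!$, and put
$$
\varphi_k^\mu(\zeta)=\sum_{j\ge0}\frac{(tH_\mu)^j}{j!}\,\frac{\zeta^{2k+2j}}{(2k+2j-1)!!}.
$$
We omit $\mu$ when it is fixed. Term by term, we find
$$
(\varphi_{k+1}/\zeta)'=\varphi_k,\qquad\varphi_0=\cosh(h^{1/2}\zeta),\qquad\varphi_1=\zeta\sinh(h^{1/2}\zeta)/h^{1/2}.
$$
It follows that $\xi_d=(-1)^{d+1}\varphi_{-d-1}$. Moreover, for $k,d\geq0$,
\begin{equation}\label{eq:dt}
\partial_t\varphi_k=H\varphi_{k+1},\qquad\partial_t\xi_d=-H\xi_{d-1},\qquad\xi_{-1}=\varphi_0 .
\end{equation}

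\begin{lemma}\label{le:series}
As power series in $\zeta$,
\begin{equation}\label{eq:kernel}
\sum_{k\ge0}\varphi_k(\zeta)\,\xi_k(\zeta_1)=\frac12\big(\xi_0(\zeta_1-\zeta)+\xi_0(\zeta_1+\zeta)\big).
\end{equation}
For $k,d\ge0$,
\begin{equation}\label{eq:dual}
\Res_{\zeta\to0}\Big(\int_0^\zeta\varphi_k\Big)\,\xi_d(\zeta)\,\dd\zeta=\delta_{kd}.
\end{equation}
\end{lemma}

\begin{proof}
Both identities are immediate at $t=0$, so we compare derivatives in $t$. By \eqref{eq:dt}, the derivative of the left side of \eqref{eq:kernel} telescopes to $-H\varphi_0(\zeta)\varphi_0(\zeta_1)$. The right side has the same derivative, by the addition formula for $\cosh$. In \eqref{eq:dual}, the integrand is $\varphi_{k+1}\xi_d/\zeta$. Its derivative in $t$ is $-H(\varphi_{k+2}\,\xi_{d-1}/\zeta^2)'$, which has no residue.
\end{proof}

\subsection{Virasoro constraints}

Introduce variables $x_{k,\mu}$ for $k\ge0$ and $\mu\in\Lambda$. Write $\partial_{k,\mu}=\partial/\partial x_{k,\mu}$ and $\hat x_{k,\mu}=x_{k,\mu}-\hbar^{-1}\delta_{k1}\delta_{\mu1}$. Set
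$$
F=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{\vec\mu,\vec d}\;\int_{\Mb_{g,n}}\Ch_t(\Z_{\vec\mu})\prod_{i=1}^n\psi_i^{d_i}x_{d_i,\mu_i},\qquad Z=e^F .
$$
Each coefficient of $Z$ in $\hbar$ is a polynomial in $t$ and finitely many $x_{k,\mu}$. Hence all operations below involve finite sums at each order in $\hbar$ and $\zeta$.

We integrate \eqref{eq:flow} against $\psi$-classes. Since $\pi^*\Z_{\vec\mu}\cong\Z_{\vec\mu,1}$ and $\psi_{n+1}\psi_i=\psi_{n+1}\pi^*\psi_i$, multiplying by $\kappa_1$ amounts to adding a point with label $1$ and class $\psi^2$. This is the operator $\hbar^{-1}\partial_{2,1}$. No unstable term arises, because $\psi^2$ vanishes on $\Mb_{0,3}$ and $\Mb_{1,1}$. The boundary term gives $-\frac12\sum_\mu H_\mu(\partial_{0,\mu}\partial_{0,\mu^\dagger}F+\partial_{0,\mu}F\,\partial_{0,\mu^\dagger}F)$. Therefore
\begin{equation}\label{eq:W}
\partial_tZ=WZ,\qquad W=\sum_{k,\mu}H_\mu\,\hat x_{k,\mu}\partial_{k+1,\mu}-\frac12\sum_\mu H_\mu\,\partial_{0,\mu}\partial_{0,\mu^\dagger}.
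\end{equation}

For a point $z$ of the spectral curve, define
$$
J_+(z)=\sum_{k,\mu}\e_\mu(z)\,\varphi_k^\mu(\zeta)\,\hat x_{k,\mu},\qquad J_-(z)=\sum_{k,\mu}\e_{\mu^\dagger}(z)\,\xi_k^\mu(\zeta)\,\partial_{k,\mu},
$$
$$
G(z)=\sum_\mu\e_\mu(z)\,\e_{\mu^\dagger}(z)\,\xi_0^\mu(2\zeta),\qquad Q(z)=J_+^2+2J_+J_-+J_-^2+G .
$$
Let $Z^{\rm WK}(\hbar;x_0,x_1,\dots)$ be the series $Z$ for a single label and $\Ch_t=1$. The \emph{Witten--Kontsevich theorem} \cite{Witten,Kontsevich}, in the Virasoro form of \cite{DVV}, states that
\begin{equation}\label{eq:WK}
\Big(j_+^2+2j_+j_-+j_-^2+\frac1{4\zeta^2}\Big)Z^{\rm WK}=O(\zeta^2),
\end{equation}
where
$$
j_+=\sum_{k\geq0}\frac{\zeta^{2k}}{(2k-1)!!}\,(x_k-\hbar^{-1}\delta_{k1}),\qquad j_-=\sum_{k\geq0}\frac{(2k+1)!!}{\zeta^{2k+2}}\,\frac{\partial}{\partial x_k}.
$$
The coefficient of $\zeta^{-2k-2}$ in \eqref{eq:WK} is the $k$-th Virasoro constraint, for $k\ge-1$.

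\begin{proposition}\label{pr:vir}
For all $t$, we have $Q(z)Z=O(\zeta^2)$ on every disc $U_\tau$.
\end{proposition}

\begin{proof}
At $t=0$, use the variables $x_k^\tau=\sum_\mu\e_\mu(o_\tau)x_{k,\mu}$, which are the coordinates in the basis $(\ue_\tau)$. By \eqref{eq:verlinde}, $Z=\prod_\tau Z^{\rm WK}(\hbar/\e_1(o_\tau);x^\tau)$. By \eqref{eq:orth}, $Q$ restricted to $U_\tau$ is the operator \eqref{eq:WK} of the factor $\tau$. So the claim holds at $t=0$.

Consider the derivation $\mathcal D=\partial_t-[W,\,\cdot\,]$ on operators. We have
$$
[W,\hat x_{k+1,\mu}]=H_\mu\hat x_{k,\mu},\qquad[W,\hat x_{0,\mu}]=-H_\mu\partial_{0,\mu^\dagger},\qquad[W,\partial_{k,\mu}]=-H_\mu\partial_{k+1,\mu}.
$$
Comparing with \eqref{eq:dt}, all terms cancel except those with $k=0$:
$$
\mathcal DJ_+=K,\qquad\mathcal DJ_-=-K,\qquad K=\sum_\mu H_\mu\,\e_{\mu^\dagger}\,\varphi_0^\mu\,\partial_{0,\mu}.
$$
Since $K$ commutes with $J_-$, it follows that
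$$
\mathcal DQ=[K,J_+]+\partial_tG=\sum_\mu H_\mu\,\e_\mu\e_{\mu^\dagger}\Big(\cosh^2(h_\mu^{1/2}\zeta)-\cosh(2h_\mu^{1/2}\zeta)\Big)=O(\zeta^2).
$$
By \eqref{eq:W}, $(\partial_t-W)(QZ)=(\mathcal DQ)Z=O(\zeta^2)$. So for $j<2$, the coefficient $Y$ of $\zeta^j$ in $QZ$ satisfies $\partial_tY=WY$ and vanishes at $t=0$. All its derivatives in $t$ then vanish at $t=0$, and $Y=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:TR}}

For $2g-2+n>0$, let $w_{g,n}(z_1,\dots,z_n)$ be the coefficient of $\hbar^{2g-2+n}$ in $J_-(z_1)\cdots J_-(z_n)F$, evaluated at $x_{k,\mu}=0$. It is even in each variable. By \eqref{eq:orth}, formula \eqref{eq:main} is equivalent to $\omega_{g,n}=w_{g,n}\,\dd\zeta_1\cdots\dd\zeta_n$.

The unstable terms come from $J_+$. Its value at $x_{k,\mu}=0$ is $\hbar^{-1}w_{0,1}$, where
$$
w_{0,1}=-\e_1\varphi_1^1=\omega_{0,1}/\dd\zeta .
$$
Applying $J_-(z_1)$ to $J_+(z)$ gives
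$$
w_{0,2}(z,z_1)=\sum_{k,\mu}\e_\mu(z)\,\varphi_k^\mu(\zeta)\;\e_{\mu^\dagger}(z_1)\,\xi_k^\mu(\zeta_1).
$$
By \eqref{eq:kernel}, this is the even part in $\zeta$ of $\omega_{0,2}(z,z_1)/\dd\zeta\dd\zeta_1$.

Proposition~\ref{pr:vir} says that $(J_++J_-F)^2+J_-^2F+G=O(\zeta^2)$. Apply $J_-(z_2)\cdots J_-(z_n)$, set $x_{k,\mu}=0$, and take the coefficient of $\hbar^{2g-3+n}$. We obtain
\begin{equation}\label{eq:loop}
w_{g-1,n+1}(z,z,I)+\sideset{}{'}\sum w_{g_1,1+|I_1|}(z,I_1)\,w_{g_2,1+|I_2|}(z,I_2)=-2\,w_{0,1}(z)\,w_{g,n}(z,I)+O(\zeta^2).
\end{equation}
The sum is the same as in \eqref{eq:TR}. For $(g,n)=(1,1)$, the first term is to be read as $G(z)=-\omega_{0,2}(z,-z)/\dd\zeta^2$.

We now argue by induction on $2g-2+n$, omitting the factors $\dd\zeta_1,\dots,\dd\zeta_n$. In the braces of \eqref{eq:TR}, split each $\omega_{0,2}(\pm z,z_i)$ according to the parity of its coefficient in $\zeta$. The terms linear in the odd parts cancel in pairs. The terms quadratic in them occur only for $(g,n)=(0,3)$, and are $O(\zeta^2)$. The argument $-z$ contributes an overall sign, through $\dd(-\zeta)$. By the induction hypothesis and \eqref{eq:loop}, the braces thus equal
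$$
\big(2\,w_{0,1}(z)\,w_{g,n}(z,I)+O(\zeta^2)\big)\,\dd\zeta^2 .
$$
The kernel in \eqref{eq:TR} equals $\int_0^\zeta w_{0,2}(\cdot,z_1)\big/\big(2w_{0,1}(z)\,\dd\zeta\big)$. It has at most a simple pole, because $\e_1\ne0$. So the error term does not contribute, and the right side of \eqref{eq:TR} is
$$
\sum_\tau\Res_{z\to o_\tau}\Big(\int_0^\zeta w_{0,2}(\cdot,z_1)\Big)\,w_{g,n}(z,I)\,\dd\zeta=w_{g,n}(z_1,I).
$$
The last equality follows from \eqref{eq:orth} and \eqref{eq:dual}. This proves \eqref{eq:main}.

The same two identities, applied to $w_{0,1}=-\e_1\varphi_1^1$, give
$$
\sum_\tau\Res_{z\to o_\tau}\Big(\int_{o_\tau}^z\omega_{0,1}\Big)\omega_{g,1}(z)=-\int_{\Mb_{g,1}}\psi_1\,\Ch_t(\pi^*\Z)=(2-2g)\int_{\Mb_{g,0}}\Ch_t(\Z),
$$
since $\pi_*\psi_1=2g-2$. This is the formula for $F_g$. \hfill$\Box$

\subsection{Comparison with the original statements}\label{sec:compare}

\subsubsection*{Logarithms}

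The relation between $\tilde c$ and $c$ is printed in \cite{ABO} as $\tilde c=e^{\ii\pi c/2}$. With Wall's invariant equal to $\pm1$ on three distinct lines, Lemma~\ref{le:maslov} calls for the exponent in \eqref{eq:logs}. One may further shift $c$ by any even integer, by tensoring all the bundles with a power of $\mathcal L_D$. This preserves the isomorphisms of Theorem~\ref{th:bundle} and equation \eqref{eq:flow0}, and hence all the results.

Reversing the direction of the Dehn twist replaces $r_\lambda$ by $-r_\lambda$. This sign is discussed in \cite[Section 10.4]{ABO2}; we have chosen the direction which gives the signs of \cite{ABO}. The condition $r_1=0$ is necessary for the unit axiom, since $\Z_{1,1,1,1}$ would otherwise have degree $r_1\ne0$ on $\Mb_{0,4}$.

\subsubsection*{The spectral curve}

The form $\omega_{0,2}$ in \eqref{eq:curve} is that of \cite{ABO}. Their function $y$ has $\exp$ in place of $\sinh$. The difference is even in $\zeta$, so it changes neither \eqref{eq:TR} nor $F_g$. The version with $\sinh$ remains defined when $ct=0$.

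\subsubsection*{The basis of $1$-forms}

In \cite{ABO}, the $\omega_{g,n}$ are expanded on incomplete Gamma functions $\Gamma[a;X]=\int_X^\infty s^{a-1}e^{-s}\dd s$. Put
$$
\Xi_d(\zeta)=\frac{\Gamma[2d+2;h^{1/2}\zeta]+\Gamma[2d+2;-h^{1/2}\zeta]}{2^{d+1}\,d!\,\zeta^{2d+2}} .
$$
The series $\sum_{d\geq0}u^d\,\Xi_d$ and $e^{hu/2}\sum_{d\geq0}u^d\xi_d$ agree at $t=0$. Both have derivative $-He^{hu/2}\varphi_0$ in $t$, so they are equal. The right side of \eqref{eq:main} can therefore be written
$$
\int_{\Mb_{g,n}}\Ch_t(\Z_{\vec\mu})\prod_{i=1}^n\Big(e^{-h_{\mu_i}\psi_i/2}\sum_{d\ge0}\psi_i^d\,\Xi_d^{\mu_i}(\zeta_i)\,\dd\zeta_i\Big).
$$
This is the formula of \cite{ABO} with two corrections. The Gamma function is replaced by its even part, as the parity of $\omega_{g,n}$ requires, and the factors $e^{-h_{\mu_i}\psi_i/2}$ are inserted.

These factors cannot be dropped. For the trivial modular functor with $c=8$, the bundle is $\mathcal L_D^{-4}$ and $\int_{\Mb_{1,1}}\Ch_t=-h/4$. A direct evaluation of \eqref{eq:TR} gives $\omega_{1,1}=\big(\frac1{24}\Xi_1-(\frac h4+\frac h{48})\Xi_0\big)\dd\zeta$, in agreement with the corrected formula.

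\end{document}
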